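\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of the time subordination theorem]{A short proof of Seuret's theorem\\ on multifractality and time subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seuret proved that a continuous function on $[0,1]$ whose oscillations are homogeneous is a monofractal function composed with an increasing homeomorphism. We give a short and elementary proof. The increments of the homeomorphism on dyadic intervals are given by one explicit formula, which is renormalized only at the generations $1,2,4,8,\dots$ The argument needs no rate of convergence, bounds the oscillations of the monofractal factor from both sides on every interval, and covers the exponent $1$.
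\end{abstract}

\maketitle

\section{Introduction and motivations}

A standard way to produce a function whose regularity varies from point to point is to take a function of constant regularity and run it on an irregular clock. Such models are used in finance \cite{MFC}, and their fine properties have been studied for their own sake, see for instance \cite{BS}. Seuret \cite{Se} considered the converse question, and showed that a large class of continuous functions arises in this way. The purpose of this note is to give a simpler proof of his theorem. We first recall the notions involved.

\begin{definition}
A function $F:[0,1]\to\R$ belongs to $C^\gamma_y$ if, for some polynomial $P$ of degree at most $[\gamma]$, one has $F(x)-P(x-y)=O(|x-y|^\gamma)$ as $x\to y$. Its pointwise H\"older exponent at $y$ is $h_F(y)=\sup\{\gamma\ge0: F\in C^\gamma_y\}$. It is \emph{monofractal with exponent $H$} if $h_F(y)=H$ for all $y\in[0,1]$.
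\end{definition}

\begin{definition}
A function $Z:[0,1]\to\R$ is \emph{CMT} (composition of a monofractal function with a time subordinator) if $Z=g\circ f$, where $f$ is an increasing homeomorphism of $[0,1]$ and $g$ is monofractal with an exponent in $(0,1]$.
\end{definition}

The hypotheses are expressed through the oscillations $\om_U(F)=\sup_UF-\inf_UF$ on intervals $U$. Throughout, $Z:[0,1]\to\R$ is continuous and $\om_U(Z)>0$ for every non-trivial interval $U$. We write $\D_J$ for the family of the closed dyadic intervals of generation $J$, that is, the intervals $[k2^{-J},(k+1)2^{-J}]$ with $0\le k<2^J$.

If $F$ is continuous and nowhere locally constant, and if its oscillations on the intervals of $\D_j$, $j\geq 1$, are all less than $1$, there is a unique $H_j(F)>0$ such that
\[
\sum_{I\in\D_j}\om_I(F)^{1/H_j(F)}=1 .
\]
One sets $H(F)=\liminf_{j\to\infty}H_j(F)$. For a dyadic interval $I$, let $Z_I=(Z\circ\varphi_I)/\om_I(Z)$, where $\varphi_I$ is the increasing affine map from $[0,1]$ onto $I$. The two conditions of \cite{Se} are the following.

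\begin{definition}[Condition {\bf C1}]
The number $H=H(Z)$ is positive, and $H(Z_I)=H$ for every dyadic interval $I$.
\end{definition}

\begin{definition}[Condition {\bf C2}]
There are real numbers $0<\alpha<\beta$ and positive non-increasing sequences $(\ep_J)$, $(\eta_J)$ tending to $0$, with $\ep_J=o((\log J)^{-2-\kappa})$ for some $\kappa>0$, such that the following holds. For all $J\ge0$ and $I\in\D_J$, the sequence $H_j(Z_I)$ converges to $H$, and for all $j\ge\max(1,[J\eta_J])$,
\begin{gather}
|H-H_j(Z_I)|\le\ep_J, \label{c2a}\\
2^{-j\beta}\le\om_{I'}(Z_I)\le2^{-j\alpha}\quad\text{for every } I'\in\D_j. \label{c2b}
\end{gather}
\end{definition}

\begin{theorem}\label{main}
If $Z$ satisfies {\bf C1} and {\bf C2}, then $Z$ is CMT: it can be written $Z=g\circ f$ with $g$ monofractal of exponent $H=H(Z)$. Moreover, for every $\delta\in(0,H)$ there is a constant $C$ such that
\begin{equation}\label{two}
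C^{-1}|V|^{H+\delta}\le\om_V(g)\le C|V|^{H-\delta}\quad\text{for every interval } V\subset[0,1].
\end{equation}
\end{theorem}

The first assertion is the main theorem of \cite{Se}. The bound \eqref{two} comes out of the proof at no extra cost. It shows that $g$ is monofractal in the strong sense of \cite{BJM}, uniformly on $[0,1]$.

\begin{remark}
In \cite{Se} the definition of CMT asks for an exponent less than $1$. However, {\bf C1} and {\bf C2} allow $H=1$, as $Z(t)=t$ shows, and this value is understood there in terms of oscillations. We prove the case $H=1$ both in that sense, which is \eqref{two}, and in the sense of the pointwise exponent $h_g$.
\end{remark}

The guiding idea, which we take from \cite{Se}, is to look for $f$ such that $|f(I)|$ is close to
\[
w(I)=\om_I(Z)^{1/H}
\]
for every dyadic interval $I$. For many self-affine functions $w$ is exactly additive on a suitable grid, and there is nothing to construct. This observation goes back to Mandelbrot; see \cite[Section 2.3]{BJM}, where random cascades are also treated, and \cite[Section 9]{Al}. In general $w$ is not additive, and this is the whole difficulty.

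In \cite{Se}, which contains the only earlier proof of the general statement known to us, additivity is restored by replacing $H$ with the local exponents $H_j(Z_I)$, along generations $J_{n+1}=J_n+[J_n\eta_{J_n}]$. The accumulated changes of exponent are controlled by estimating the growth of $(J_n)$ and proving that $\sum_n\ep_{J_n}<\infty$. The resulting bounds hold only at the generations $J_n$. They are transferred to balls by a covering lemma, which requires comparing the length of each interval with that of its parent.

Here the exponent $H$ never changes. We sum $w$ over the descendants of $I$ at the next generation that is a power of $2$, and divide by one correcting factor for each power of $2$ already passed. This is formula \eqref{formula}. The logarithmic errors are small compared with a geometric series, so no growth estimate or summability is needed. The formula is accurate at \emph{every} generation, so the covering lemma is replaced by ordinary dyadic chaining, which gives both sides of \eqref{two}.

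The tools are classical. Splitting mass proportionally along a tree is the usual construction of mass distributions \cite[Chapter 1]{Fa}, and the chaining is that of Kolmogorov's continuity criterion \cite[Chapter I]{RY}. No result from the references is used in the proof.

Section \ref{prel} contains two short lemmas. Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{around} we isolate the hypotheses that were really used, give a converse, and treat an example.

\section{Preliminary results}\label{prel}

The notation $2^{o(J)}$ stands for a positive quantity whose logarithm is $o(J)$ as $J\to\infty$, uniformly in the interval $I\in\D_J$ under consideration.

\subsection{From dyadic intervals to arbitrary intervals}

\begin{lemma}\label{chain}
Let $F,G$ be continuous on $[0,1]$ and let $\theta>0$. Suppose that $\om_I(F)\le c_J\,\om_I(G)^\theta$ for all $J\ge0$ and $I\in\D_J$, where $c_J\geq 0$ and $c=\sum_Jc_J<\infty$. Then $\om_U(F)\le2c\,\om_U(G)^\theta$ for every interval $U\subset[0,1]$.
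\end{lemma}

\begin{proof}
Let $s<t$ be dyadic rationals in $U$. The maximal dyadic subintervals of $[s,t]$ form a finite tiling of $[s,t]$. At most two of them have the same generation: among three, the middle one would have its sibling inside $[s,t]$, and would not be maximal. Summing over the tiles gives $|F(t)-F(s)|\le2c\,\om_U(G)^\theta$. We conclude by continuity.
\end{proof}

\subsection{Two consequences of C1 and C2}

For $I\in\D_J$ and $n\ge J$, set
\[
S_n(I)=\sum_{I'\in\D_n,\ I'\subset I}w(I'),
\qquad
r_J=\max_{I\in\D_J}\ \max_{J\le n\le2J}\Big|\log_2\frac{S_n(I)}{w(I)}\Big| .
\]
Thus $r_J$ measures the defect of additivity of $w$ between the generations $J$ and $2J$.

\begin{lemma}\label{cons}
Under {\bf C1} and {\bf C2}, we have $H\le1$ and
\begin{gather}
\om_I(Z)\le C2^{-\alpha J}\quad\text{for some constant $C$ and all } J\ge0,\ I\in\D_J, \tag{A}\label{A}\\
r_J=o(J). \tag{B}\label{B}
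\end{gather}
\end{lemma}

\begin{proof}
Property \eqref{A} is the upper bound in \eqref{c2b} for the interval $[0,1]$.

Let $I\in\D_J$ and $j\ge0$, and let $x\in\R^{2^j}$ be the vector of the oscillations of $Z_I$ on the intervals of $\D_j$. Since $Z_I$ has oscillation $1$ on $[0,1]$,
\begin{equation}\label{triv}
\|x\|_\infty\le1\le\|x\|_1 .
\end{equation}
The second inequality gives $H_j(Z_I)\le1$ whenever this exponent is defined, and so $H\le1$. Next, $S_{J+j}(I)/w(I)=\|x\|_{1/H}^{1/H}$, and the usual comparison of $\ell^p$ norms in dimension $2^j$ reads
\begin{equation}\label{norm}
\big|\log_2\|x\|_{1/H}-\log_2\|x\|_{1/h}\big|\le j\,|H-h|\qquad(0\le h\le1,\ \ 1/0=\infty).
\end{equation}

Suppose that $j\le J$. If $j>J\eta_J$, take $h=H_j(Z_I)$, for which $\|x\|_{1/h}=1$. By \eqref{c2a} we get $|\log_2\|x\|_{1/H}|\le J\ep_J$. If $j\le J\eta_J$, take $h=0$ and $h=1$. By \eqref{triv} we get $|\log_2\|x\|_{1/H}|\le j\le J\eta_J$. Hence $r_J\le J\max(\ep_J,\eta_J)/H$, which proves \eqref{B}.
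\end{proof}

\section{Proof of the decomposition}\label{proof}

From now on we use only \eqref{A}, \eqref{B} and $0<H\le1$.

\subsection{Construction of the mass}

\begin{proposition}\label{mass}
There is a positive function $\mu$ on the dyadic intervals such that $\mu([0,1])=1$, the mass of each interval is the sum of the masses of its two halves, and
\begin{equation}\label{key}
\mu(I)=w(I)\,2^{o(J)}\qquad(I\in\D_J).
\end{equation}
\end{proposition}

\begin{proof}
For $P\in\D_N$ put $R(P)=S_{2N}(P)/w(P)$. Let $I\in\D_J$ with $2^M\le J\le2^{M+1}$, and let $P_m$ be the dyadic interval of generation $2^m$ that contains $I$. Define
\begin{equation}\label{formula}
\boxed{\ \mu(I)=\frac{S_{2^{M+1}}(I)}{R(P_0)R(P_1)\cdots R(P_M)}\ }
\end{equation}
When $J=2^{M+1}$, both $M$ and $M+1$ may be used. They give the same value, because then $P_{M+1}=I$ and $S_{2J}(I)/R(I)=w(I)=S_J(I)$.

If $2^M\le J<2^{M+1}$, the masses of $I$ and of its two halves can all be computed with the same $M$. The three denominators are equal and the numerators add up, so $\mu$ is additive.

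Since $J\le2^{M+1}\le2J$, the definition of $r_J$ gives
\[
\Big|\log_2\frac{\mu(I)}{w(I)}\Big|\le r_J+\sum_{2^m\le J}r_{2^m}.
\]
For any $\delta>0$, \eqref{B} provides $C_\delta$ such that $r_N\le\delta N+C_\delta$ for all $N$. The right-hand side is then at most $3\delta J+C_\delta(2+\log_2J)$, and \eqref{key} follows.

Finally, give $[0,1]$ the total mass of its two halves, and divide $\mu$ by this constant.
\end{proof}

\subsection{Definition and properties of $g$ and $f$}

Let $f(k2^{-J})$ be the total mass of the first $k$ intervals of $\D_J$. By additivity, this defines a strictly increasing function on the dyadic rationals, with $f(0)=0$ and $f(1)=1$. By \eqref{key} and \eqref{A}, $\max_{I\in\D_J}\mu(I)\to0$. So $f$ extends to an increasing homeomorphism of $[0,1]$, and $\om_I(f)=\mu(I)$ for every dyadic interval $I$. Set $g=Z\circ f^{-1}$.

Fix $\delta\in(0,H)$. For $I\in\D_J$, \eqref{key} gives
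\[
\frac{\om_I(Z)}{\om_I(f)^{H-\delta}}=\om_I(Z)^{\delta/H}\,2^{o(J)},
\qquad
\frac{\om_I(f)}{\om_I(Z)^{1/(H+\delta)}}=\om_I(Z)^{\frac1H-\frac1{H+\delta}}\,2^{o(J)} .
\]
The two exponents on the right are positive. By \eqref{A}, both ratios therefore decay exponentially in $J$, uniformly in $I$. Lemma \ref{chain}, applied to $(F,G)=(Z,f)$ and to $(F,G)=(f,Z)$, yields for every interval $U$
\[
\om_U(Z)\le C\,|f(U)|^{H-\delta}
\qquad\text{and}\qquad
|f(U)|\le C\,\om_U(Z)^{1/(H+\delta)} .
\]
Since $\om_U(Z)=\om_{f(U)}(g)$, this is \eqref{two}.

The upper bound in \eqref{two} gives $h_g(y)\ge H$ at every $y$. Suppose that $H<1$ and that $h_g(y)>H$. Then $g(x)-g(y)=O(|x-y|^\gamma)$ for some $\gamma\in(H,1)$, so $\om_V(g)=O(|V|^\gamma)$ for small intervals $V\ni y$. This contradicts the lower bound in \eqref{two} with $\delta<\gamma-H$. Hence $g$ is monofractal with exponent $H$, and Theorem \ref{main} is proved when $H<1$.

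\subsection{The case $H=1$}

Here \eqref{two} is already proved, but it does not prevent $g$ from being smooth. A bi-Lipschitz change of variable $\psi$ corrects this. (For an earlier example of an increasing function with exponent exactly $1$ everywhere, see \cite{BuS}.)

Set $\psi(0)=0$ and $\psi(1)=1$. Suppose that $\psi$ is defined at the endpoints of $[a,b]\in\D_J$, and let $m=(a+b)/2$. Let $V$ be the closed interval with the same center as $[\psi(a),\psi(b)]$ and $(J+2)^{-2}$ times its length. As $g(V)$ is a segment of length $\om_V(g)$, we can choose $\psi(m)\in V$ such that
\begin{equation}\label{second}
\Big|g(\psi(m))-\frac{g(\psi(a))+g(\psi(b))}2\Big|\ge\frac{\om_V(g)}2 .
\end{equation}
Each half of $[a,b]$ receives a fraction between $\frac12(1-(J+2)^{-2})$ and $\frac12(1+(J+2)^{-2})$ of the length $\psi(b)-\psi(a)$. Since $\prod_{k\ge2}(1-k^{-2})=\frac12$ and $\prod_{k\ge2}(1+k^{-2})\le2$, the increment of $\psi$ on any dyadic interval $I$ lies between $|I|/2$ and $2|I|$. So $\psi$ extends to an increasing bi-Lipschitz homeomorphism of $[0,1]$. Consequently $\tilde g=g\circ\psi$ still satisfies \eqref{two}, and $h_{\tilde g}\ge1$ everywhere.

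Suppose that $h_{\tilde g}(y)>1$. Then, for some $\delta\in(0,1/2)$, $\tilde g(x)$ differs from an affine function by $O(|x-y|^{1+2\delta})$. For $[a,b]\in\D_J$ containing $y$, the left-hand side of \eqref{second} is thus $O(2^{-J(1+2\delta)})$. By \eqref{two}, the right-hand side is at least a positive constant times $(2^{-J}(J+2)^{-2})^{1+\delta}$. This is impossible for large $J$. Hence $\tilde g$ is monofractal with exponent $1$, and $Z=\tilde g\circ(\psi^{-1}\circ f)$ is the required decomposition. \qed

\section{Around Theorem \ref{main}}\label{around}

\subsection{Weaker hypotheses and a converse}

We have used neither the lower bound in \eqref{c2b}, nor the upper bound for $J>0$, nor the rate at which $\ep_J$ tends to $0$. That this rate can be dropped is announced without proof in the introduction of \cite{Se}. The condition \eqref{B} that remains is in fact the exact one, in the following sense.

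\begin{proposition}\label{conv}
Let $H\in(0,1]$, let $w(I)=\om_I(Z)^{1/H}$, and assume \eqref{A} for some $\alpha>0$.
\begin{enumerate}
\item If \eqref{B} holds, then $Z=g\circ f$, where $f$ is an increasing homeomorphism of $[0,1]$ and $g$ is monofractal with exponent $H$ and satisfies \eqref{two}.
\item Conversely, if such a decomposition exists, and if $\om_I(Z)\ge c2^{-\beta J}$ for some $c,\beta>0$ and all $J\geq 0$, $I\in\D_J$, then \eqref{B} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is what Section \ref{proof} proves. For part (2), apply \eqref{two} to $V=f(I)$. As $\delta$ is arbitrarily small and $|\log\om_I(Z)|=O(J)$, we get $|f(I)|=w(I)2^{o(J)}$. The lengths $|f(I)|$ are additive. Hence $S_n(I)=|f(I)|2^{o(J)}=w(I)2^{o(J)}$, uniformly for $J\le n\le2J$.
\end{proof}

\subsection{An example in a triadic basis}

Proposition \ref{conv} holds for the $b$-adic grid, $b\geq 2$, with the same proof. The constant $2$ in Lemma \ref{chain} becomes $2(b-1)$, and the generations used in \eqref{formula} are still the powers of $2$.

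Consider Okamoto's function \cite{Ok} with parameter $a\in(1/2,1)$. Passing from a triadic interval to its three children multiplies the oscillation by $a$, $2a-1$ and $a$ respectively \cite[Section 7]{Se}. Let $H\in(0,1)$ be the solution of $2a^{1/H}+(2a-1)^{1/H}=1$. Then $w$ is additive, all the factors $R(P)$ equal $1$, and \eqref{formula} gives $\mu=w$. We recover the known time change, namely the distribution function of the trinomial measure with weights $a^{1/H}$, $(2a-1)^{1/H}$, $a^{1/H}$.

\end{document}
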